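\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Transfer Reducibility Does Not Imply the Baum--Connes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transfer reducibility is the geometric condition that Bartels and L\"uck used to study the Farrell--Jones conjecture for hyperbolic and CAT(0) groups. It has been proposed as a route to the Baum--Connes conjecture, through assembly maps relative to families of subgroups. We show that it implies neither half of that conjecture. We construct a finitely generated group that is transfer reducible over a family $\F$ of amenable subgroups, and whose coefficient-free assembly map relative to $\F$ is rationally neither injective nor surjective. A quotient of this group is a direct limit of hyperbolic groups and is transfer reducible over its virtually cyclic subgroups. Its Baum--Connes map, with a suitable commutative coefficient algebra, also fails in both directions.
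\end{abstract}
\maketitle

\section{Introduction}

For a countable group $G$ and a family $\F$ of subgroups, Davis and L\"uck \cite{DL} define an assembly map
$$A_\F:K^G_*(E_\F G)\longrightarrow K_*(C_r^*(G)).$$
For the family of finite subgroups it is the Baum--Connes map \cite{Kr}. The corresponding maps in algebraic $K$- and $L$-theory are usually studied in two steps. One first shows, from a geometric condition on $G$, that the map relative to some family is bijective. One then treats the members of the family. Two such conditions were introduced in \cite{BLR} and \cite{BL}. The second, \emph{transfer reducibility}, holds for hyperbolic groups and for CAT(0) groups.

Wang \cite{W} set out to bring this method to the Baum--Connes conjecture. That paper gives a concrete model for $K^G_*$ on arbitrary $G$-CW-complexes and proves a transitivity principle for it. The last remark of \cite[\S2]{W} expresses the hope that the conditions of \cite{BLR,BL} force $A_\F$ to be bijective.

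We show that this hope fails for transfer reducibility. The condition implies neither surjectivity nor injectivity, even rationally, without coefficients, and for a family whose members all satisfy the conjecture (Theorem \ref{main}). The failure of injectivity also marks the limit of a recent positive result. Alekseev and Finn-Sell \cite{AF} proved that the Baum--Connes map is injective, with all separable coefficients, for every lacunary hyperbolic group. Corollary \ref{coeff} shows that this does not extend to all direct limits of hyperbolic groups, or to all graphical small cancellation groups.

The coefficient-free conjecture was disproved by OpenAI, with one group for surjectivity \cite{OA1} and another for injectivity \cite{OA2}. Yu \cite{Yu} refined the first construction. These followed the counterexamples with coefficients of Higson, Lafforgue and Skandalis \cite{HLS}. From \cite{OA1} we take the idea of selecting expanders in a Cayley graph by a linear code in the dual of an abelian normal subgroup. We also take from there the idea of ordering relators by their distance from a base point. We use no theorem from \cite{OA1,OA2,Yu}.

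Our proof has two further ingredients. The first is that transfer reducibility, with a bound on the dimension, passes to direct limits of hyperbolic groups. It is related to the colimit theorems of \cite{BEL} and rests on the long thin covers of Bartels \cite{Ba}. The second is a single infinite relator: a connected telescope of expanders with an involution, along which the code grows by at most one coordinate per level. It supports an Eilenberg swindle inside $C_r^*(G)$ that kills a class coming from a finite subgroup. The class killed in \cite{OA2} is instead a Bott class of $\mathbb Z^2$.

We do not settle the question for the condition of \cite{BLR}, which asks for a true action on a compact space in place of homotopy actions. We also say nothing about maximal group $C^*$-algebras.

Section \ref{s2} describes the groups and states the results. Section \ref{s3} contains the combinatorial and geometric lemmas. The $K$-theory computation is in Section \ref{s4}. Section \ref{s5} proves transfer reducibility and deduces the main theorem.

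\section{Basic Constructions and Main Results}\label{s2}

The existence claims made in this section are proved in Section \ref{s3}.

\subsection{Transfer reducibility}
An \emph{open $\F$-cover} of a $G$-space is a $G$-invariant open cover such that each member $U$ has stabilizer in $\F$ and each $gU$ is equal to or disjoint from $U$. It has \emph{dimension} at most $N$ if no point lies in more than $N+1$ members. A metric space is \emph{controlled $N$-dominated} if its identity is homotopic, with arbitrarily small tracks, to maps that factor through finite complexes of dimension at most $N$.

Let $1\in\Sigma\subseteq G$ be finite. A \emph{homotopy $\Sigma$-action} on $X$ consists of maps $\varphi_a:X\to X$ for $a\in\Sigma$ and homotopies $H_{a,b}$ from $\varphi_a\varphi_b$ to $\varphi_{ab}$ for $a,b,ab\in\Sigma$. One requires $\varphi_1=\mathrm{id}$ and $H_{1,1}$ constant. Let $F_a$ be the set of maps $H_{b,c}(\cdot,t)$ with $bc=a$. A \emph{step} in $G\times X$ goes from $(g,x)$ to $(ga^{-1}b,x')$, where $f(x)=f'(x')$ for some $f\in F_a$ and $f'\in F_b$.

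\begin{defn}[\cite{BL}]
$G$ is \emph{$N$-transfer reducible over $\F$} if for every such $\Sigma$ there are
\begin{enumerate}
\item a compact, contractible, controlled $N$-dominated metric space $X$ with a homotopy $\Sigma$-action;
\item an open $\F$-cover of $G\times X$ of dimension at most $N$, where $G$ acts on the first factor, such that for each $(g,x)$ the points reached from it in $|\Sigma|$ steps lie in one member.
\end{enumerate}
It is \emph{transfer reducible} over $\F$ if this holds for some $N$.
\end{defn}

\begin{thm}\label{limits}
For every $m$ there is $N$ with the following property. Let $\Gamma$ be the direct limit of a sequence of epimorphisms of hyperbolic groups, each of which acts properly and cocompactly on a contractible simplicial complex of dimension at most $m$. Let $G\to\Gamma$ be an epimorphism. Then $G$ is $N$-transfer reducible over the family of subgroups with virtually cyclic image in $\Gamma$.
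\end{thm}

\subsection{The group $\Gamma$}
Fix a small absolute constant $\eps>0$. For operators, $a\approx b$ means $\|a-b\|\le C\eps$ with $C$ absolute. Fix an even $d\ge100\eps^{-2}$ and put
$$r(n)=\Big\lfloor\frac{\log n}{1000\log(24d)}\Big\rfloor .$$
After this we choose, in order, a bound for the size of an alphabet $S$, a large odd prime $q>|S|$, and a large integer $n_0$. For $n\ge n_0$ we may assume $r(n)\ge100$ and $(24d)^{200r(n)+1}\le\sqrt n$.

The graph $\bar\Theta$ has \emph{levels} $\bar V_n$, $n\ge n_0$, with $|\bar V_n|=n^{10}$. Its edges are directed from $\bar V_n$ to $\bar V_{n+1}$, and those edges form \emph{layer} $n$. Each edge has a colour in $\{1,\dots,d\}$. Edges leaving a vertex have distinct colours, and so do edges entering it. Put $r(v)=r(n)$ for $v\in\bar V_n$. As $n_0$ is large,
\begin{equation}\label{slow}
\begin{gathered}
r(w)\le r(v)+1+\dist(v,w)/100,\\
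|r(w)-r(v)|\le1\quad\text{if }\dist(v,w)\le200\,r(v).
\end{gathered}
\end{equation}
We write $\one_n$ for the constant unit vector on level $n$, and require the following.
\begin{enumerate}
\item[(T1)] For each $n$, the union of the layers up to $n$ is connected.
\item[(T2)] No cycle of length at most $200r(n)$ has its highest edge in layer $n$.
\item[(T3)] Let $A'_n$ and $A''_n$ be the adjacency matrices of the edges of layer $n$ with colour $\le d/2$ and $>d/2$. Then $\frac2dA_n'\approx\kb{\one_{n+1}}{\one_n}\approx\frac2dA''_n$.
\item[(T4)] The edges are labelled by $S$, and the label determines the colour. A reduced path of length $r(v)$ through $v$ is the only path with its label, read as a word in $S^{\pm1}$.
\end{enumerate}

Let $\Theta$ be the double cover with levels $V_n=\bar V_n\times\{\pm1\}$ in which exactly the edges of colour $>d/2$ change the sign. Write $\sigma:\Theta\to\{\pm1\}$ for the sign and $\iota$ for the deck involution. Define
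$$\Gamma=\langle S\mid\text{labels of closed paths in }\Theta\rangle .$$
We will see that $\Theta$ embeds in $\Cay(\Gamma)$, and that $\iota$ is left multiplication by an involution $\iota\in\Gamma$. We regard $\Theta$ as a subgraph and call the subgraphs $g\Theta$ \emph{copies}.

\subsection{The group $G$}
The \emph{cells} of $\Cay(\Gamma)$ are the pairs $(x,i)\in\Gamma\times\{-d,\dots,d\}$. We call $(x,0)$ the \emph{register} at $x$. An edge of colour $i$ from $x$ to $x'$ has the \emph{outgoing port} $(x,i)$ and the \emph{incoming port} $(x',-i)$. The cells of a subgraph are the registers of its vertices and the ports of its edges. Cells of $\bar\Theta$ are defined in the same way.

Let $k_{n_0},k_{n_0+1},\dots$ list the integers $\ge n_0$ in increasing order, with every square listed twice. Then $n/2\le k_n\le n$. Let $Y=\Fq^{\mathbb N}$, with coordinate functions $t_1,t_2,\dots$, and put $L_n=\operatorname{span}(t_1,\dots,t_{k_n})$. Put $s_n=t_{k_{n+1}}$ if $k_{n+1}>k_n$, and $s_n=0$ otherwise. To each cell $c$ of $\bar\Theta$ we attach a linear form $\beta_c$ on $Y$, as follows.
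\begin{enumerate}
\item[(C1)] The ports of layer $n$ carry forms in $L_n$. If $(y_1,\dots,y_{k_n})\neq0$, then $\beta_c(y)=0$ for at most $\eps^4dn^{10}$ outgoing ports $c$ of layer $n$.
\item[(C2)] The registers of level $n+1$ carry forms in $s_n+L_n$. Those of level $n_0$ carry forms in $L_{n_0}$.
\item[(C3)] For every vertex $v$, the forms of the cells within distance $20r(v)$ of $v$ are linearly independent.
\end{enumerate}

Pull $\beta$ back to $\Theta$, and let $\sigma(c)$ be the sign of the vertex of the cell $c$. Fix an injection $\kappa:S\to\Fq$. For a cell $c$ of $\Theta$, put $\pi(c)=\kappa(s)$ if $c$ is a port of an edge labelled $s$, and $\pi(c)=0$ if $c$ is a register. Let $\Omega$ be the set of pairs $(\lambda,\omega)$, with $\lambda\in\Fq$ and $\omega$ an $\Fq$-valued function on the cells of $\Cay(\Gamma)$, such that for every $g\in\Gamma$ there is $y(g)\in Y$ with
\begin{equation}\label{code}
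\omega(gc)=\lambda\pi(c)+\sigma(c)\beta_c(y(g))\qquad\text{for all cells $c$ of }\Theta .
\end{equation}
By (C1), $y(g)$ is unique and depends continuously on $(\lambda,\omega)$. Also $y(g\iota)=-y(g)$. The set $\Omega$ is a compact abelian group, on which $\Gamma$ acts by translating $\omega$. Let $M$ be its Pontryagin dual and put
$$G=M\rtimes\Gamma,\qquad\text{so that}\qquad C_r^*(G)=C(\Omega)\rtimes_r\Gamma .$$
The group $G$ is generated by $S$ and the $2d+2$ characters given by $\lambda$ and the $\omega(1,i)$.

\subsection{The main results}
Let $\chi\in\mathbb C[M]$ be the characteristic function of $\Omega_1=\{\lambda=1\}$, and let $e^\pm=(1\pm\iota)/2$.

\begin{thm}\label{ktheory}
In $K_0(C_r^*(G))$ we have $[\chi e^+]=[\chi e^-]$. Moreover, $C_r^*(G)$ contains a projection of irrational canonical trace.
\end{thm}

\begin{thm}[Main Theorem]\label{main}
Let $\F$ be the family of subgroups of $G$ with virtually cyclic image in $\Gamma$. Then:
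\begin{enumerate}
\item every member of $\F$ is amenable;
\item $G$ is transfer reducible over $\F$;
\item the kernel and the cokernel of $A_\F:K_0^G(E_\F G)\to K_0(C_r^*(G))$ both contain elements of infinite order.
\end{enumerate}
\end{thm}

\begin{cor}\label{coeff}
The graphical small cancellation group $\Gamma$ is a direct limit of hyperbolic groups and is transfer reducible over its virtually cyclic subgroups. Its Baum--Connes map with coefficients in $C(\Omega)$ is rationally neither injective nor surjective.
\end{cor}

\section{Lemmas}\label{s3}

\subsection{The graph, the labels and the code}

\begin{lem}\label{sparse}
Let $A$ be the adjacency matrix of a bipartite graph with degrees at most $d$ and sides of size at least $m$. Suppose $A/d\approx\kb{\one'}{\one}$, where $\one,\one'$ are the constant unit vectors. If $B$ is the matrix of a subgraph with at most $\eps^4dm$ edges, then $B/d\approx0$.
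\end{lem}
\begin{proof}
Call a vertex heavy if its degree in the subgraph exceeds $\eps^2d$. Each side has at most $\eps^2m$ heavy vertices. The part of $B$ between heavy vertices is dominated entrywise by the compression of $A$ to them, which has norm at most $(\eps^2+C\eps)d$. The remaining edges form two graphs, each with degrees at most $\eps^2d$ on one side. By Schur's test each has norm at most $\eps d$.
\end{proof}

\begin{lem}
A graph $\bar\Theta$ satisfying \textup{(T1)--(T3)} exists.
\end{lem}
\begin{proof}
We add the layers in turn. Put $m=n^{10}$ and cover $\bar V_{n+1}$ by two subsets of size $m$. Join $\bar V_n$ to each of them by $d/2$ independent uniformly random perfect matchings, one for each colour. By \cite{BC}, a sum of $k$ independent random permutation matrices has norm at most $3\sqrt k$ on the complement of the constants, with probability tending to $1$ as $m\to\infty$. So (T3) holds with probability greater than $1/2$. In that event (T1) holds too: the first layer is connected by its spectral gap, and every later vertex is joined to the level below.

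Consider a possible cycle of length $\ell\le200r(n)$ with $j\ge1$ new edges. It is determined by the colour, direction and age (old or new) of each step, and by the $j$ vertices at which its new steps end. This gives at most $(4d)^\ell(3m)^j$ possibilities. Each occurs with probability at most $(2/m)^j$. The expected number of such cycles is therefore at most $\sum_\ell(24d)^\ell\le n$, and some choice satisfying (T3) has at most $2n$ of them.

As long as one of these cycles remains, delete a new edge from it. This preserves connectedness and gives (T2). It preserves (T3) by Lemma \ref{sparse}.
\end{proof}

The next lemma is a variant of Osajda's labelling theorem \cite{Os}. The proof uses Rosenfeld's counting method, as in \cite{EG}.

\begin{lem}
A labelling satisfying \textup{(T4)} exists, with $|S|$ bounded in terms of $d$.
\end{lem}
\begin{proof}
Let the \emph{block} $B_\rho$ be the subgraph spanned by the levels within distance $\rho$ of a level $n$ with $r(n)=\rho$. It has at most $C_0^\rho$ vertices, where $C_0$ depends only on $d$, and its girth exceeds $\rho$. Distinct blocks of the same parity are disjoint.

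We first treat the blocks as disjoint graphs and give their edges letters from an alphabet of size $2\alpha$. We want the following to hold for all $j\le\rho$:
\begin{itemize}
\item[$(*)$] a reduced path $P$ of length $j$ in $B_j$ and a different path $P'$ in $B_\rho$ never have the same sequence of colours, directions and letters.
\end{itemize}
Suppose the blocks before $B_\rho$ have been treated. For a set $E$ of edges of $B_\rho$, let $c(E)$ be the number of assignments of letters to $E$ that create no violation of $(*)$. We prove $c(E\cup\{e\})\ge\alpha\,c(E)$ for $e\notin E$ by induction on $|E|$.

There are $2\alpha\,c(E)$ extensions to $e$. A bad one has a violating pair $(P,P')$ of some length $j$, and we may assume $e\in P'$. There are at most $2j(4d^2C_0)^j$ such pairs of length $j$. For a given pair, the letters on some set of at least $j/2$ edges, including $e$, are determined by the other letters. If $j<\rho$, take the edges of $P'$. If $j=\rho$, the $k$-th edges of $P$ and $P'$ differ for every $k$, because colours and directions determine a path from any one of its vertices. The forced equalities then divide at least $j$ edges into classes of size at least two. Omit from each class one edge other than $e$.

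By induction, each pair accounts for at most $\alpha^{1-j/2}c(E)$ bad extensions. For large $\alpha$ we have $\sum_j2j(4d^2C_0)^j\alpha^{1-j/2}\le\alpha$. This proves the inequality, so $B_\rho$ can be treated.

Now label an edge of $\bar\Theta$ by its colour, its letter in an even block, and its letter in an odd block. Use a blank if it lies in no such block. A reduced path of length $\rho=r(v)$ through $v$ lies in $B_\rho$. Any path with the same label lies in a single block of the same parity. Apply $(*)$ to the two paths, or to their initial segments if that block is an earlier one. It follows that they coincide.
\end{proof}

\begin{lem}
Forms satisfying \textup{(C1)--(C3)} exist.
\end{lem}
\begin{proof}
Choose the forms one at a time, layer by layer. Each is chosen uniformly among the forms allowed by (C1) and (C2) that lie outside the span of the earlier forms within distance $50r(n)$, where $n$ is the current layer. This gives (C3). The span has dimension at most $\sqrt n$, so at most a fraction $1/q$ of the choices is excluded.

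Fix $(y_1,\dots,y_{k_n})\ne0$. Each port form of layer $n$ vanishes on it with conditional probability at most $2/q$. With $m=n^{10}$, the bound in (C1) therefore fails with probability at most $2^{dm}(2/q)^{\eps^4dm}\le2^{-dm}$, for $q$ large. There are at most $q^n$ vectors to consider, so a good choice exists for each layer.
\end{proof}

\subsection{Copies seen from a base point}
The layer matrix $A_n$ of $\Theta$ acts as $A_n'+A_n''$ on $\iota$-even functions and as $A'_n-A_n''$ on odd ones. Hence
\begin{equation}\label{rankone}
A_n/d\approx\kb{\one_{n+1}}{\one_n}.
\end{equation}
The union $\Theta_{\le n}$ of the layers up to $n$ is connected. Otherwise it would be a trivial double cover, which contradicts \eqref{rankone}.

By (T2) and \eqref{slow}, a cycle of $\Theta$ through $v$ has length at least $100r(v)$. Likewise the ball of radius $20r(v)$ about $v$ spans a tree and injects into $\bar\Theta$. A reduced path $P$ in $\Theta$ is a \emph{piece} if its label is read along some path other than $P$ and $\iota P$. By (T4), a piece through $v$ is shorter than $r(v)$. So $\Theta$ satisfies the graphical small cancellation condition $Gr'(1/6)$.

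We use two consequences of that condition; see \cite[\S2]{GS}. First, $\Theta$ embeds isometrically in $\Cay(\Gamma)$. The deck involution is then left multiplication by an element $\iota$ of order two. Second, we have Strebel's description of bigons. If two distinct geodesics meet only at their common endpoints, then some copy contains a cycle made of an initial segment of each and a possibly trivial piece.

For $x\in R=g\Theta$ put $r_R(x)=r(g^{-1}x)$. The bound on pieces gives:
\begin{equation}\label{piece}
\begin{gathered}
\text{if $R\ne R'$, a reduced path through $x$ in $R\cap R'$}\\
\text{is shorter than both $r_R(x)$ and $r_{R'}(x)$.}
\end{gathered}
\end{equation}
It also shows that the stabilizer of $\Theta$ is $\langle\iota\rangle$.

Fix $o\in\Gamma$. The Cayley graph is bipartite, since every relator has exponent sum zero. So $\dist(o,\cdot)$ changes by exactly one along each edge. A path is \emph{inward} if this distance decreases along it. Every inward path extends to one ending at $o$. Let $\delta_R(x)$ be the greatest length of an inward path in $R$ that starts at $x\in R$. We say that $R$ is \emph{deep} at $x$ if $\delta_R(x)\ge3r_R(x)$, and that $R$ \emph{owns} $x$ if $\delta_R(x)\ge10r_R(x)$.

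\begin{lem}\label{fork}
Let $\gamma,\gamma'$ be inward paths from $x$ to $o$ with different first edges.
\begin{enumerate}
\item Some copy $R$ contains a cycle that includes the first $49r_R(x)$ edges of $\gamma$ and of $\gamma'$. All vertices of this cycle other than $x$ are closer to $o$ than $x$ is.
\item If a copy $R'$ contains the first $r_{R'}(x)$ edges of $\gamma$, then $R'=R$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Strebel's description to the parts of $\gamma,\gamma'$ before their first meeting. Let $\ell$ be the length of the resulting cycle. Its piece is shorter than $\ell/100$, and each of its two geodesic segments has length at most $\ell/2$. So each has length at least $0.49\ell\ge49r_R(x)$. This proves (1), and (2) follows from \eqref{piece}.
\end{proof}

\begin{lem}\label{unique}
At most one copy is deep at any vertex. Every edge either is the only inward edge at its farther endpoint, or lies in a copy that owns both its endpoints.
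\end{lem}
\begin{proof}
Suppose $R\ne R'$ are deep at $x$, and take inward paths that show this. By \eqref{piece} they separate at some vertex $x'$ after fewer than $\min(r_R(x),r_{R'}(x))$ steps. By \eqref{slow} they continue for at least $r_R(x')$ and $r_{R'}(x')$ steps respectively. Lemma \ref{fork}(2) at $x'$ gives $R=R'$, a contradiction. The second assertion follows from Lemma \ref{fork}(1).
\end{proof}

\begin{lem}\label{gate}
Let $p$ be a vertex of the copy $R$ that is nearest to $o$.
\begin{enumerate}
\item Every vertex of $R$ not owned by $R$ is within distance $20r_R(p)$ of $p$.
\item If $R'\ne R$ owns a vertex of $R$, then $\dist(o,R')<\dist(o,R)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x\in R$. Among the paths in $R$ from $x$ to $p$, choose one whose multiset of distances to $o$ is minimal. Here multisets are compared from the largest value down, which is a well-ordering. The chosen path is reduced.

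Let $z$ be an interior local maximum of the distance along this path. Extend the two descents from $z$ to $o$, and let $R_z$ be the copy given by Lemma \ref{fork}. If $R_z=R$, we could replace $z$ by the rest of the cycle, contradicting minimality. So $R_z\neq R$. By \eqref{piece}, both descents are shorter than $r_{R_z}(z)$. Hence they lie in $R_z$, and $R_z$ is deep at their lower ends. Consecutive maxima share a lower end, so all the $R_z$ are one copy $R_1$, by Lemma \ref{unique}.

Thus our path consists of an inward path $\eta$ from $x$ to some $w$, followed by a path from $w$ to $p$. Either the second path is trivial, or it lies in $R\cap R_1$ and $R_1$ is deep at both $w$ and $p$. In both cases $\dist(w,p)<r_R(p)$. So $\delta_R(x)\ge\dist(x,p)-r_R(p)$. Together with \eqref{slow}, this proves (1).

Suppose now that $R'\ne R$ owns $x$, as shown by an inward path $\gamma$. We claim that $R'$ is deep at $w$. The common initial segment of $\eta$ and $\gamma$ is shorter than $r_{R'}(x)$. If it is all of $\eta$, the claim is clear. Otherwise the two paths separate at a vertex $x'$. By Lemma \ref{fork}, $R'$ contains the next $49r_{R'}(x')$ edges of an extension of $\eta$ to $o$. By \eqref{piece}, fewer than $r_{R'}(x')$ of these belong to $\eta$, and the claim follows.

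Hence either $w=p$ or $R'=R_1$. In both cases $R'$ is deep at $p$, which proves (2).
\end{proof}

\subsection{Two consequences}

\begin{lem}\label{extend}
The homomorphism $\Omega\to\Fq\times Y$, $(\lambda,\omega)\mapsto(\lambda,y(1))$, is onto.
\end{lem}
\begin{proof}
Take $o\in\Theta$. Say that $R$ owns a cell if it is a cell of $R$ and $R$ owns its vertex. A cell has at most one owner. By Lemma \ref{gate}(2), no cell of $\Theta$ is owned by another copy.

Given $\lambda$ and $y(1)$, define $\omega$ on the cells of $\Theta$ by \eqref{code}. Set it to zero on all other cells without an owner. Treat the remaining copies $R=g\Theta$ by induction on $\dist(o,R)$. By Lemma \ref{gate}, the cells of $R$ that it does not own already have values, and they lie within $20r_R(p)$ of $p$. By (C3) there is $y(g)$ for which \eqref{code} holds on these cells. Use \eqref{code} to define $\omega$ on the cells that $R$ owns.
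\end{proof}

Let $\Gamma_n$ be the group presented by the finite graph $\Theta_{\le n}$. Then $\Gamma$ is the direct limit of the epimorphisms $\Gamma_n\to\Gamma_{n+1}$.

\begin{lem}\label{twodim}
Each $\Gamma_n$ is hyperbolic and acts properly and cocompactly on a contractible $2$-dimensional simplicial complex.
\end{lem}
\begin{proof}
A finite $Gr'(1/6)$ graph presents a hyperbolic group \cite[Theorem 2.16]{Gr}. Lemmas \ref{fork}--\ref{gate} hold for $\Theta_{\le n}$ and $\Gamma_n$ with the same proofs. Attach to $\Cay(\Gamma_n)$ a cone over each copy, and subdivide. The result is simply connected, and the action is proper and cocompact.

It remains to show that $H_2=0$. Suppose that finitely many nonzero $1$-cycles $z_R$, in distinct copies $R$, have sum zero. Choose among these copies one, $R$, that is farthest from $o$. The ball in Lemma \ref{gate}(1) spans a tree, so some edge of $z_R$ has an endpoint owned by $R$. That edge also occurs in some other $z_{R'}$. Then $R'$ is farther from $o$ than $R$ by Lemma \ref{gate}(2), a contradiction.
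\end{proof}

\section{Proof of Theorem \ref{ktheory}}\label{s4}

\subsection{Setting}
We work in the direct summand $\mathcal B=C(\Omega_1)\rtimes_r\Gamma$ of $C_r^*(G)$, whose unit is $\chi$. For $\omega\in\Omega_1$ it is represented on $\ell^2(\Gamma)$ by
$$f\delta_x=f(x^{-1}\omega)\delta_x,\qquad u_g\delta_x=\delta_{xg^{-1}} .$$
These representations embed $\mathcal B$ isometrically in the $C^*$-algebra of all bounded families of operators on $\ell^2(\Gamma)$ indexed by $\Omega_1$. We omit $\omega$ from the notation. All estimates are uniform in $\omega$.

Call a family \emph{near} if it is $\approx$ an element of $\mathcal B$. We use the following standard consequences of functional calculus, valid because $\eps$ is small. A near projection $P$ is close to a projection in $\mathcal B$, and so has a well-defined class $[P]\in K_0(\mathcal B)$. This class is additive on orthogonal near projections. The source and range projections of a near partial isometry have the same class.

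Fix $o=1$. For each copy $R$ choose $g_R$ with $R=g_R\Theta$, and use it to transport the levels and $\sigma$ to $R$. Call $R$ \emph{$n$-complete} if the first $k_n$ coordinates of $y(g_R)$ vanish. Let $c_{R,n}\in\{0,1\}$ record whether this is so, and put $c_n=c_{\Theta,n}\in C(\Omega_1)$. The projection $c_n$ commutes with $e^\pm$.

Put $\sigma^+=1$ and $\sigma^-=\sigma$. Let $\xi^\pm_{R,n}$ be the unit vector proportional to $\sum\sigma^\pm(x)\delta_x$, where $x$ runs over the vertices of level $n$ of $R$ that $R$ owns. By Lemma \ref{gate}(1), at most $\sqrt n$ vertices of the level are omitted. By Lemma \ref{unique}, for each sign these vectors are orthonormal.

\subsection{The shift along the telescope}
Call an edge of $\Cay(\Gamma)$ with label $s$ \emph{active} if $\omega$ takes the value $\kappa(s)$ on both its ports. At most $d$ active edges leave any vertex, and at most $d$ enter it. Define $T^\pm\in\mathcal B$ by
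$$T^\pm\delta_x=\frac1d\sum_{\text{active }e:\,x\to x'}\theta^\pm(e)\,\delta_{x'} .$$
Here $\theta^+=1$, while $\theta^-(e)$ is $-1$ for colours $>d/2$ and $1$ otherwise. Thus $\theta^\pm(e)=\sigma^\pm(x)\sigma^\pm(x')$ for edges of a copy.

\begin{lem}\label{shift}
$T^\pm\approx D^\pm$, where $D^\pm$ is the partial isometry
$$D^\pm=\sum_R\sum_{n\ge n_0}c_{R,n}\kb{\xi^\pm_{R,n+1}}{\xi^\pm_{R,n}} .$$
\end{lem}
\begin{proof}
Consider first any set of active edges, each of which is the only inward edge at its farther endpoint. Split it according to whether that endpoint is the head or the tail. Each part has degree at most $1$ on one side and at most $d$ on the other. So the set contributes at most $2/\sqrt d$ to the norm of $T^\pm$.

By Lemma \ref{unique}, we may therefore keep only those edges that lie in a copy owning both their endpoints. What remains is an orthogonal sum of blocks, one for each copy $R$ and layer $n$.

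If $R$ is $n$-complete, then all its edges in layer $n$ are active, by \eqref{code} and (C1). By \eqref{rankone} the block is then $\approx\kb{\xi^\pm_{R,n+1}}{\xi^\pm_{R,n}}$. Otherwise (C1) shows that at most $\eps^4d|V_n|$ of these edges are active, and the block is $\approx0$ by Lemma \ref{sparse}.
\end{proof}

The range of $c_ne^\pm$ has an orthonormal basis consisting of the vectors $(\delta_{g_R}\pm\delta_{g_R\iota})/\sqrt2$, for the $n$-complete copies $R$. Let $U^\pm_n$ send this vector to $\xi^\pm_{R,n}$, and let $U_n^\pm$ vanish on the orthogonal complement. We compare it with
$$W_n^\pm=\frac1{\sqrt{2|V_n|}}\sum_{v\in V_n}\sigma^\pm(v)\,u_v^*\,c_n\ \in\ \mathcal B .$$

\begin{lem}\label{compare}
$\|W_n^\pm-U_n^\pm\|\le2n^{-4}$.
\end{lem}
\begin{proof}
We have $W_n^\pm=W_n^\pm c_ne^\pm$. The operator $W_n^\pm$ sends the basis vector of $R$ to $|V_n|^{-1/2}\sum\sigma^\pm(x)\delta_x$, summed over the whole of level $n$ of $R$. The owned vertices contribute $U_n^\pm$, up to an error of at most $n^{-9}$ from normalization.

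The remaining matrix has entries of size $|V_n|^{-1/2}\le n^{-5}$, and at most $\sqrt n$ of them in each column. To bound the rows, let $R$ be $n$-complete with $x$ in its level $n$. All edges of $R$ in layers up to $n$ are active. Since $\Theta_{\le n}$ is large and connected, they include a reduced path of length $r(n)$ starting at $x$. By \eqref{piece} this path determines $R$. There are at most $(2d)^{r(n)}\le\sqrt n$ active paths of that length from $x$. Schur's test finishes the proof.
\end{proof}

\subsection{The swindle}
Put
\begin{align*}
E^\pm&=(D^\pm)^*D^\pm=\sum_{R,n}c_{R,n}\kb{\xi^\pm_{R,n}}{\xi^\pm_{R,n}},\\
F^\pm&=D^\pm(D^\pm)^*=\sum_{R,n}c_{R,n}\kb{\xi^\pm_{R,n+1}}{\xi^\pm_{R,n+1}} .
\end{align*}
By Lemma \ref{shift} these projections are near, and $[E^\pm]=[F^\pm]$. Let $P^\pm=U^\pm_{n_0}(U^\pm_{n_0})^*$ be the part of $E^\pm$ with $n=n_0$. By Lemma \ref{compare} it is near, and $[P^\pm]=[c_{n_0}e^\pm]$.

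Choose an odd function $j:\Fq\to\{0,\pm1\}$ that vanishes only at $0$. Define $J\in\mathcal B$ by $J\delta_x=j(\omega(x,0))\delta_x$. Let $R$ be $n$-complete and put $a=s_n(y(g_R))$. By \eqref{code} and (C2), the register at a vertex $x$ of level $n+1$ of $R$ has the value $\sigma(x)a$. Therefore
\begin{equation}\label{register}
J\xi^\pm_{R,n+1}=j(a)\,\xi^\mp_{R,n+1}.
\end{equation}
Moreover, $R$ is $(n+1)$-complete exactly when $a=0$. So the projection $J^2$ commutes with $F^\pm$, and
$$(1-J^2)F^\pm=E^\pm-P^\pm .$$
Since $[E^\pm]=[F^\pm]$, we obtain $[P^\pm]=[J^2F^\pm]$. By \eqref{register}, $JF^+$ is a near partial isometry from $J^2F^+$ to $J^2F^-$. Hence
$$[c_{n_0}e^+]=[P^+]=[P^-]=[c_{n_0}e^-].$$

Define $h\in C(\Omega_1)$ to be $j$ of the first nonzero entry among the first $k_{n_0}$ coordinates of $y(1)$, and $0$ if all these vanish. Then $h^2=\chi-c_{n_0}$, and $h$ anticommutes with $\iota$. So $he^+$ is a partial isometry from $(\chi-c_{n_0})e^+$ to $(\chi-c_{n_0})e^-$. Adding the two equalities of classes gives $[\chi e^+]=[\chi e^-]$.

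\subsection{The trace}
Let $E\in\mathcal B$ be a projection with $E\approx E^+$. Consider the rows $U=(U_n^+)_n$ and $W=(W^+_n)_n$. We have $U^*U=\bigoplus_nc_ne^+$ and $UU^*=E^+$, and Lemma \ref{compare} gives $W\approx U$. Thus
$$W^*W\approx\bigoplus_nc_ne^+,\qquad WW^*\approx E .$$
The entries of $W$ lie in the group von Neumann algebra of $G$. Polar decomposition in its amplification shows that $E$ is equivalent to $\bigoplus_nc_ne^+$.

By Lemma \ref{extend}, the support of $c_n$ has Haar measure $q^{-1-k_n}$ in $\Omega$. The canonical trace of $E$ is therefore
$$\tau(E)=\frac1{2q}\sum_{n\ge n_0}q^{-k_n}=\frac1{2q}\Big(\sum_{k\ge n_0}q^{-k}+\sum_{l^2\ge n_0}q^{-l^2}\Big).$$
The last sum has an aperiodic expansion in base $q$, so $\tau(E)$ is irrational. This completes the proof of Theorem \ref{ktheory}. \qed

\section{Transfer Reducibility}\label{s5}

\subsection{Covers of uniformly bounded dimension}
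Wide covers for hyperbolic groups are known from \cite{BLR}. We need their dimension to be independent of the group, and for this we use the following theorem. A metric space is \emph{$(D,\rho)$-doubling} if, for all $\alpha\ge\rho$, every $\alpha$-separated subset of a ball of radius $2\alpha$ has at most $D$ points.

\begin{thm}[Bartels {\cite[Theorem 1.1]{Ba}}]\label{thin}
Let $\Lambda$ be a finitely generated group with a word metric, acting on a separable metrizable space $Z$ with stabilizers in a family $\F$. Let $\Phi\subseteq\Lambda\times Z$ be closed, invariant and finite-dimensional. Suppose that all the sets $\{v:(v,z)\in\Phi\}$ are $(D,\rho)$-doubling.

Then there is $N_1$, depending only on $\dim\Phi$ and $D$, with the following property. For every $\alpha$ there is an open $\F$-cover of $\Phi$, of dimension at most $N_1$, such that for each $(v,z)\in\Phi$ the set $(B_\alpha(v)\times\{z\})\cap\Phi$ lies in one member.
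\end{thm}

Let $\Lambda$ be a hyperbolic group acting properly and cocompactly on a contractible simplicial complex $X$ of dimension at most $m$. It acts on the compactification $\bar X=X\cup\partial\Lambda$. By Bestvina--Mess \cite{BM} and boundary swapping \cite{GM}, $\bar X$ is a compact absolute retract, $\partial\Lambda$ is a $Z$-set in it, and $\dim\partial\Lambda<m$. In particular $\bar X$ is contractible. It is also controlled $m$-dominated, since arbitrarily small homotopies push it into finite subcomplexes of $X$. Let $\mathcal{VC}$ denote the family of virtually cyclic subgroups.

\begin{lem}\label{wide}
There is $N=N(m)\ge m$ with the following property. For every finite $B\subseteq\Lambda$ there is an open $\mathcal{VC}$-cover of $\Lambda\times\bar X$, for the diagonal action, that has dimension at most $N$ and in which each set $gB\times\{x\}$ lies in one member.
\end{lem}
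\begin{proof}
We may assume $1\in B$. Let $Z$ be the space of pairs of distinct points $(\xi_-,\xi_+)\in(\Lambda\cup\partial\Lambda)\times\partial\Lambda$. Its stabilizers are virtually cyclic. Let $\Phi$ consist of the triples $(v,\xi_-,\xi_+)$ such that $v$ lies on a geodesic from $\xi_-$ to $\xi_+$ in the Cayley graph. It is closed, because the graph is locally finite, and $\dim\Phi\le2m$. Each fibre lies within a fixed distance of a geodesic. So the fibres are $(10,\rho)$-doubling for some $\rho$ depending on $\Lambda$. Theorem \ref{thin} therefore applies, with $N_1$ depending only on $m$.

By hyperbolicity there is $\alpha$ such that any two geodesic rays to the same boundary point, starting at $g$ and at a point of $gB$, are at all times less than $\alpha$ apart. Let $\mathcal U$ be the cover of $\Phi$ for this $\alpha$. For $U\in\mathcal U$ and $t\in\mathbb N$, put
$$U^t=\{(g,\xi)\in\Lambda\times\partial\Lambda:\ (v,g,\xi)\in U\text{ whenever }(v,g,\xi)\in\Phi,\ \dist(g,v)=t\}.$$
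These sets are open and depend equivariantly on $U$. If several of them meet, so do the corresponding sets $U$.

We claim that for some $t$ every set $gB\times\{\xi\}$ lies in some $U^t$. Otherwise choose a counterexample $(g_t,\xi_t)$ for each $t$. After translating, a ray from $g_t$ to $\xi_t$ passes through $1$ at time $t$. Along a subsequence, $g_t\to\xi_-$ and $\xi_t\to\xi_+$ with $(1,\xi_-,\xi_+)\in\Phi$. Also $g_tb\to\xi_-$ for all $b\in B$. Choose $U\in\mathcal U$ containing $(B_\alpha(1)\times\{(\xi_-,\xi_+)\})\cap\Phi$. For each $t$ there are $b_t\in B$ and $v_t\in B_\alpha(1)$ with $(v_t,g_tb_t,\xi_t)\in\Phi\setminus U$. Pass to a subsequence on which $b_t$ and $v_t$ are constant. The limit then lies both in $U$ and in the closed set $\Phi\setminus U$. This proves the claim.

For this $t$, the sets $U^t$ form a cover of $\Lambda\times\partial\Lambda$ of the required kind. We extend it to $\Lambda\times\bar X$. Fix a metric $d_1$ on $\bar X$, and give the slice $\{g\}\times\bar X$ the metric $d_g(x,x')=d_1(g^{-1}x,g^{-1}x')$. In each slice, enlarge $U^t$ to the set of points that are strictly closer to $U^t$ than to its complement in $\{g\}\times\partial\Lambda$. This operation is equivariant and gives open sets. It creates no new intersections, because a boundary point nearest to a point of the enlargement lies in $U^t$.

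Finally add the sets $\Lambda\times O$, where $O$ is the open star of a vertex in the barycentric subdivision of $X$. They have finite stabilizers and take care of all $x\in X$. The resulting cover has dimension at most $N_1+m+1$.
\end{proof}

\subsection{Proof of Theorem \ref{limits}}
Let $1\in\Sigma\subseteq G$ be finite. Choose a group $\Lambda$ in the given sequence and lifts $\tilde a\in\Lambda$ of the images in $\Gamma$ of the elements $a\in\Sigma$. By going far enough along the sequence, we can arrange that $\tilde a\tilde b=\widetilde{ab}$ whenever $a,b,ab\in\Sigma$. Letting $a$ act on $\bar X$ by $\tilde a$, with constant homotopies, defines a homotopy $\Sigma$-action. Its steps go from $(g,x)$ to $(ga^{-1}b,\tilde b^{-1}\tilde ax)$.

Apply Lemma \ref{wide} to $B=(\tilde\Sigma^{-1}\tilde\Sigma)^{|\Sigma|}$, and transport the cover by $(h,x)\mapsto(h,h^{-1}x)$. We obtain an open $\mathcal{VC}$-cover $\mathcal U$ of $\Lambda\times\bar X$ for the action on the first factor. Each set $\{(hb,b^{-1}x):b\in B\}$ lies in one of its members.

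Let $K$ be the kernel of $\Lambda\to\Gamma$, and consider the images $\bar U\subseteq\Gamma\times\bar X$ of the members of $\mathcal U$. They are open. If $h\bar U$ meets $\bar U$ for some $h\in\Lambda$, then $khU$ meets $U$ for some $k\in K$. So $khU=U$ and $h\bar U=\bar U$. This also shows that the stabilizer of $\bar U$ is the image of the stabilizer of $U$, hence virtually cyclic.

Suppose several distinct sets $\bar U$ contain a given point. Then suitable $K$-translates of the corresponding sets $U$ are distinct and contain a fixed lift of that point. So the dimension is still at most $N$.

The preimages of the sets $\bar U$ in $G\times\bar X$ now form the required cover. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{coeff}}
The members of $\F$ are extensions of virtually cyclic groups by abelian groups, which gives (1). Lemma \ref{twodim} and Theorem \ref{limits} give (2). Applied to the identity of $\Gamma$, they also give the first assertion of the corollary.

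The family $\F$ contains the finite subgroups, and its members satisfy the Baum--Connes conjecture \cite{HK}. By the transitivity principle \cite{LR,W}, the map $K_*^G(\underline EG)\to K_*^G(E_\F G)$ is bijective. So it suffices to prove (3) for the Baum--Connes map $\mu$ of $G$.

The canonical trace is rational on the image of $\mu$ \cite{L2}. Hence the projection of irrational trace in Theorem \ref{ktheory} has infinite order in the cokernel.

The character $z=\exp(2\pi i\lambda/q)\in M$ is central in $G$, and it has order $q$ by Lemma \ref{extend}. The projections $\chi e^\pm$ lie in the group algebra of the finite cyclic group $\langle z,\iota\rangle$. So $[\chi e^+]-[\chi e^-]$ comes from its representation ring and defines a class $\zeta\in K_0^G(\underline EG)$. Theorem \ref{ktheory} gives $\mu(\zeta)=0$.

By L\"uck's equivariant Chern character \cite{L1}, the map
$$\operatorname{colim}_HR(H)\otimes\mathbb Q\longrightarrow K_0^G(\underline EG)\otimes\mathbb Q$$
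is injective. Here the colimit is over the finite subgroups $H$, with inclusions and conjugations. Summing coefficients over the conjugacy class of $\iota$ is a trace on $\mathbb C[G]$, so it defines a functional on this colimit. On our class its value is the trace of $\chi e^+-\chi e^-=\chi\iota$. That value is $1/q$, because $z^k\iota$ has order two only when $z^k=1$. Thus $\zeta$ has infinite order, which proves (3).

Finally, the preimage in $G$ of each finite subgroup of $\Gamma$ is amenable. By \cite{CE}, $\mu$ is therefore identified with the Baum--Connes map of $\Gamma$ with coefficients in $C^*(M)=C(\Omega)$. This proves the corollary. \qed

\end{document}
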